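# Boundary states with only Virasoro symmetry in the SU(2)$_k$ WZW model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact symmetry-breaking boundary states in the SU(2)$_k$ WZW model for $k=3$ and all $k\geq5$. They are obtained from a Cardy state by alternating $n$ T-dualities with SU(2) rotations. They are elementary, have finite $g$-functions and discrete spectra, and form families of dimension $2n+3$. The case $n=1$ gives the known B-branes. For $n\geq3$ ($n\geq4$ if $k=8$) and generic parameters, we prove that the preserved chiral algebra is exactly the Virasoro algebra. The proof rests on an algebraic theorem: an SU(2) singlet whose T-dual is also a singlet must be a Virasoro descendant of the identity.

## 1 Introduction

A D-brane on a group manifold has to respect conformal invariance, but it need not respect the currents. In the SU(2)$_k$ WZW model, the branes that respect the currents are given by the Cardy solution [1]. For $k=1$, Gaberdiel, Recknagel and Watts showed that dropping the currents produces no further fundamental branes [2]. At higher levels the central charge exceeds one and no classification is available.

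The exact symmetry-breaking examples at higher levels keep a large chiral algebra. The B-branes of Maldacena, Moore and Seiberg [3] preserve parafermions times a free boson, and the hierarchy of [4] reduces to them for SU(2). Blakeley and Recknagel [5] broke the boson further to its own Virasoro algebra. Their states still preserve all the parafermions, and their construction gives a discrete spectrum only when $k$ is a square.

Kudrna [6] searched for more generic boundary states using open string field theory (OSFT) in level truncation. For $k\leq8$ he recovered Cardy states and B-branes, and he obtained numerical evidence for three further real boundary states, one at $k=4$ and two at $k=8$. His ansatz, which is also used in the sequel [7], keeps a U(1) symmetry. More recently, Gannon and Rayhaun [8] showed that all unitary boundary conditions of a diagonal rational model correspond to topological lines of its chiral algebra. To our knowledge, no boundary condition with only Virasoro symmetry has been exhibited in the SU(2)$_k$ model.

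We construct such boundary conditions at every level except $k=1,2,4$. There are two results.

The first concerns the chiral algebra. T-duality gives a second notion of SU(2) singlet among the fields of zero $J^3_0$ charge. Theorem 1 says that the fields which are singlets in both senses form exactly the Virasoro algebra. It holds at all conformal weights and involves no large $k$ limit.

The second concerns branes. Theorem 2 gives, for every $n$, a $(2n+3)$-dimensional family of elementary boundary states with an explicit $g$-function. Generic members have no continuous symmetry for $n\geq2$. They have only Virasoro symmetry for $n\geq3$, or $n\geq 4$ if $k=8$.

The T-duality defect we use is due to Sarkissian and Schweigert [9], building on [3]. The idea of composing orbifold interfaces with SU(2) rotations comes from the $c=1$ theories [10], see also [11]. We use the standard rules for fusing topological defects with boundaries, which are stated in section 2.3. Theorem 1 does not depend on them.

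Section 2 collects the known facts that we need. Section 3 proves Theorem 1, and section 4 constructs the boundary states and proves Theorem 2. Section 5 compares them with the OSFT results and lists open cases. Two lemmas are proved in appendices A and B.

## 2 Review of the SU(2)$_k$ WZW model

### 2.1 Cardy boundary states

We consider the diagonal model, with central charge $c=3k/(k+2)$ and Hilbert space $\mathcal H_0=\bigoplus_{j=0}^{k/2}V_j\otimes\bar V_j$. The chiral algebra is $V=V_0$, and $\mathrm{Vir}\subset V$ is the subalgebra generated by the stress tensor. Group elements act on left-movers unless we say otherwise. We write

$$u(t)=e^{itJ^3_0},\qquad \rho(\vartheta)=e^{i\vartheta J^1_0}.$$

The Cardy states with trivial gluing are

$$\|J\rangle\!\rangle=\sum_j\frac{S_J^{\ j}}{\sqrt{S_0^{\ j}}}\,|j\rangle\!\rangle,\qquad S_J^{\ j}=\sqrt{\frac2{k+2}}\,\sin\frac{(2J+1)(2j+1)\pi}{k+2}.\tag{2.1}$$

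Their $g$-functions are $g(J)=S_J^{\ 0}/\sqrt{S_0^{\ 0}}$. The central element $\zeta=-1$ maps $\|J\rangle\!\rangle$ to $\|k/2-J\rangle\!\rangle$.

We say that a boundary condition $B$ *preserves* a quasi-primary field $W\in V$ of weight $h$ if there is a quasi-primary $W'\in V$ of the same weight such that

$$\big(W_m-(-1)^h\bar W'_{-m}\big)\|B\rangle\!\rangle=0\quad\text{for all }m.\tag{2.2}$$

We do not assume that $W'$ is related to $W$ by a group element.

### 2.2 Parafermion decomposition

The modules decompose as [12]

$$V_j=\bigoplus_{\mu}K_{j,\mu}\otimes U_\mu,\qquad \mu\in\mathbb Z_{2k},\quad\mu\equiv2j\ \mathrm{mod}\ 2.\tag{2.3}$$

Here $U_\mu$ is the sum of the boson Fock spaces with $2J^3_0\equiv\mu$ mod $2k$. The $K_{j,\mu}$ are irreducible unitary modules of the parafermion algebra $K=K_{0,0}$, and their only identifications are $K_{j,\mu}\cong K_{k/2-j,\mu+k}$. The algebra $K$ has central charge $c_K=c-1$. It has no field of weight one, and its only field of weight two is its stress tensor $T_K$.

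The subspace of $V$ with $J_0^3=0$ is $K\otimes F$. We represent the Fock space as $F=\mathbb C[x_1,x_2,\dots]$, with oscillators $\alpha_{-m}=x_m$ and $\alpha_m=m\,\partial/\partial x_m$. A vector $v\in K\otimes F$ is then a $K$-valued polynomial, and

$$J^+(z)\,v=\sqrt k\,\psi_1(z)\exp\Big(\beta\sum_{m\geq1}\frac{x_mz^m}m\Big)\,v(x_m-\beta z^{-m}),\qquad\beta=\sqrt{2/k}.\tag{2.4}$$

For $J^-$, replace $\psi_1$ by $\psi_1^\dagger$ and $\beta$ by $-\beta$.

The product of two parafermion currents is

$$\psi_1(z)\psi_1(w)=(z-w)^{-2/k}\,\Psi(z,w).\tag{2.5}$$

The matrix elements of $\Psi$ acting on $K$ are symmetric Laurent polynomials, and $\Psi(w,w)$ is a nonzero multiple of the second current $\psi_2(w)$. We denote this current by $\chi$. It is a primary simple current of weight

$$\Delta=2-\frac4k,$$

and it satisfies

$$\chi^\dagger(u)\chi(y)=(y-u)^{-2\Delta}\Big(1+\frac{2\Delta}{c_K}(y-u)^2\,T_K(u)+\dots\Big).\tag{2.6}$$

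Acting on $K$, it has the expansion $\chi(z)=\sum_{m\in\mathbb Z}\chi_{(m)}z^{-m-1}$. The same formulas hold with all currents conjugated.

### 2.3 The T-duality defect

The element $\eta=u(4\pi/k)$ generates a group $\mathbb Z_k$, which contains $\zeta$ exactly when $k$ is even. Its twisted sectors are

$$\mathcal H_a=\bigoplus_{j,\mu}K_{j,\mu}\otimes U_{\mu+2a}\otimes\bar V_j,\qquad a\in\mathbb Z_k.\tag{2.7}$$

Let $P_a$ be the projector on $\mathcal H_a$. Reflection of the left-moving boson defines a unitary operator $\tau$ on $\bigoplus_a\mathcal H_a$. It maps $U_\mu$ to $U_{-\mu}$, anticommutes with $J^3(z)$, and commutes with $K$ and with the right-moving currents. On $K\otimes F$ it acts by $x_m\to-x_m$. We will not need its phases on the other summands.

The operator $\tau$ identifies the $\mathbb Z_k$ orbifold with the original model [3]. Orbifolding followed by this identification is a topological defect, given in equation (56) of [9] with the two chiralities exchanged:

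$$D=\sqrt k\,P_0\tau P_0,\qquad D^\dagger D=DD^\dagger=\sum_{a\in\mathbb Z_k}\eta^a,\qquad u(t)D=Du(-t).\tag{2.8}$$

We use two standard rules.

**Fusion** [13]. A topological defect $X$ maps a conformal boundary condition $B$ to a conformal boundary condition $XB$, with boundary state $X\|B\rangle\!\rangle$. Open strings between $XB$ and $X'B'$ are the states of the strip between $B$ and $B'$ with the line $X^\dagger X'$ inserted along it. Boundary conditions generated from Cardy states in this way are therefore mutually consistent. By (2.8), if $B$ and $B'$ are elementary, then $DB$ and $DB'$ share a summand only if $B'=\eta^aB$ for some $a$.

**Fractional branes** [14]. Let $B$ be elementary, with stabilizer $G\subset\mathbb Z_k$. It has a twisted boundary state $\|B\rangle\!\rangle_a\in\mathcal H_a$ for each $a\in G$. Then $DB$ is a sum of $|G|$ distinct elementary boundary conditions $B'$, with

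$$\|B'\rangle\!\rangle_b=\frac{\sqrt k}{|G|}\,P_b\,\tau\sum_{a\in G}\epsilon_a\|B\rangle\!\rangle_a,\qquad g(B')=\frac{\sqrt k}{|G|}\,g(B).\tag{2.9}$$

Here $b$ lies in the stabilizer of $B'$, and the $\epsilon_a$ are phases with $\epsilon_0=1$. We need only two cases. If $G$ is trivial, $B'$ is invariant under $\mathbb Z_k$. If $G$ is generated by $\zeta$, the two summands differ by the sign of $\epsilon_{k/2}$ and are exchanged by $\eta$.

## 3 Fields whose T-duals are singlets

From now on $k=3$ or $k\geq5$. Define

$$A=\{v\in K\otimes F:\ J_0^\pm v=0,\ \ J_0^\pm\tau v=0\}.$$

The total Virasoro generators commute with $J^\pm_0$ and $\tau$. Hence $A$ is a unitary Virasoro module containing $\mathrm{Vir}$.

**Theorem 1.** *For $k=3$ and for all $k\geq5$, $A=\mathrm{Vir}$.*

We study the part of $v\in A$ with the largest number of boson oscillators. Two lemmas show that it contains no parafermions.

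**Lemma 1.** *Let $v\in A$ have total degree at most $d$ in the variables $x_m$, and let $\kappa\in K$ be the coefficient of $x_1^d$. Then $\chi_{(0)}\kappa=\chi^\dagger_{(0)}\kappa=0$.*

**Lemma 2.** *If $\kappa\in K$ satisfies $\chi_{(0)}\kappa=\chi^\dagger_{(0)}\kappa=0$, then $\kappa$ is a multiple of the vacuum $\mathbf 1$.*

Their proofs are in appendices A and B.

*Proof of Theorem 1.* Fix $d$. Take the degree $d$ parts of all $v\in A$ of degree at most $d$, and project them to $(K/\mathbb C\mathbf 1)\otimes F$. Call the resulting space $Y$. We first show that $Y=0$.

For $m\geq1$, the generator $L_m$ acts on $K\otimes F$ as

$$L^K_m+\ell_m+(\text{terms lowering the degree by two}),\qquad\ell_m=\sum_{l\geq1}(l+m)\,x_l\frac{\partial}{\partial x_{l+m}}.$$

So $Y$ is graded by conformal weight and stable under $L_m^K+\ell_m$. Suppose $Y\neq0$, and choose $y\neq0$ in $Y$ of minimal weight. All the operators $L_m^K+\ell_m$ annihilate $y$.

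Let $y_0$ be the component of $y$ with the smallest weight in $F$. The operator $\ell_m$ lowers this weight and $L_m^K$ does not, so $\ell_my_0=0$ for all $m\geq1$. If the highest variable in $y_0$ were $x_l$ with $l\geq2$, we would have

$$\ell_{l-1}y_0=l\,x_1\frac{\partial y_0}{\partial x_l}\neq0.$$

Hence $y_0=\bar\kappa\,x_1^d$ with $\bar\kappa\neq0$ in $K/\mathbb C\mathbf 1$. This contradicts Lemmas 1 and 2, so $Y=0$.

The top degree part of every $v\in A$ thus lies in $\mathbf 1\otimes F$. Its degree is even, because the rotation $\rho(\pi)$ fixes $v$ and $\mathbf 1$, preserves $K$, and sends $x_m$ to $-x_m$. Passing to top degree parts preserves the dimension of each weight space. The character of $A$ is therefore bounded by that of the even polynomials:

$$\mathrm{Tr}_A\,q^{L_0}\leq\frac12\prod_{m\geq1}\frac1{1-q^m}+\frac12\prod_{m\geq1}\frac1{1+q^m},\qquad0<q<1.\tag{3.1}$$

Suppose $A\neq\mathrm{Vir}$. By unitarity, $A$ then contains a Virasoro primary of weight $h>0$. Verma modules with $c>1$ and $h>0$ are irreducible [15], so the left side of (3.1) is at least $q^h\prod_m(1-q^m)^{-1}$. It follows that

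$$q^h\leq\frac12+\frac12\prod_{m\geq1}\frac{1-q^m}{1+q^m}.$$

The limit $q\to1$ gives $1\leq\frac12$, a contradiction. $\square$

## 4 Symmetry-breaking boundary states

### 4.1 Construction

Choose a Cardy label $J<k/4$, an integer $n\geq1$ and group elements

$$g_0\in\mathrm{SU}(2),\qquad g_i=u(t_i)\rho(\vartheta_i),\quad i=1,\dots,n.$$

These contain $2n+3$ real parameters. We call the parameters *admissible* if every $\vartheta_i$ lies in $(0,\pi)$ and is not an angle between two symmetry axes of a Platonic solid. This excludes finitely many values, among them $\pi/2$.

We define a sequence of boundary conditions by

$$\|B_0\rangle\!\rangle=g_0\|J\rangle\!\rangle,\qquad B_i=\text{an elementary summand of }g_iDB_{i-1}.\tag{4.1}$$

Their boundary states are given recursively by (2.9). For odd $k$ we will see that no splitting occurs, so that

$$\|B_n\rangle\!\rangle=g_nD\,g_{n-1}D\cdots g_1D\,g_0\|J\rangle\!\rangle.\tag{4.2}$$

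For $n=1$ we obtain the B-branes with their five moduli.

**Theorem 2.** *Let $k=3$ or $k\geq5$, and let the parameters be admissible. For any choice of summands in (4.1), the following holds.*

*(a) The $g$-function is*

$$g(B_n)=\frac{k^{n/2}}{2^{e}}\,g(J),\qquad e=\begin{cases}0&k\text{ odd},\\ \lfloor n/2\rfloor&k\equiv2\ \mathrm{mod}\ 4,\\ n-1&k\equiv0\ \mathrm{mod}\ 4.\end{cases}\tag{4.3}$$

*(b) The boundary state determines the $2n+3$ parameters up to finitely many choices. For $n\geq2$, no one-parameter subgroup of $\mathrm{SU}(2)_L\times\mathrm{SU}(2)_R$ leaves it invariant.*

*(c) If $k\neq8$ and $n\geq3$, every field preserved by $B_n$ belongs to $\mathrm{Vir}$.*

*(d) The same is true for $k=8$ and $n\geq4$, provided that $\vartheta_1,\vartheta_2,\vartheta_3$ are irrational multiples of $\pi$ and $t_1-t_2$ avoids a countable set.*

The next three subsections give the proof.

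### 4.2 The vacuum component

We write the component of a boundary state in $V\otimes\bar V$ as

$$g(B)\,(\Omega_B\otimes1)|0\rangle\!\rangle.$$

The operator $\Omega_B$ acts on $V$, preserves weights and fixes the vacuum. For a Cardy state it is the gluing automorphism.

We prove by induction on $i$ that the stabilizer of $B_i$ in $\mathbb Z_k$ is contained in $\{1,\zeta\}$, and we compute $\Omega_{B_i}$ along the way. For $i=0$ we have $\Omega_{B_0}=g_0$, so the stabilizer is central. It is trivial because $J\neq k/4$.

Assume the claim for $B_0,\dots,B_{i-1}$. Then only $\mathcal H_0$ and, for even $k$, $\mathcal H_{k/2}$ enter (2.9). The left-moving partner of $\bar V$ in $\mathcal H_{k/2}$ is $V_{k/2}$. Its weights lie in $k/4+\mathbb Z$, so it contributes to a conformal boundary state only if $4\mid k$. We set

$$\tilde V=\begin{cases}V\oplus V_{k/2}&\text{if }4\mid k,\\ V&\text{otherwise},\end{cases}$$

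and denote by $\tilde\tau$ the operator $\tau$ restricted and projected to $\tilde V$.

A summand $K_{0,\mu}\otimes U_{\mu'}$, with $\mu$ and $\mu'$ even, belongs to $\tilde V$ when $\mu'\equiv\mu$ modulo $k$ in the first case and modulo $2k$ in the second. It is mapped back into $\tilde V$ when the same congruence holds for $-\mu'$. This means that its $J^3_0$ eigenvalues are multiples of

$$N=\frac{k}{\gcd(k,4)}.$$

Thus $\tilde\tau$ is unitary on the subspace fixed by the rotation $R=u(2\pi/N)$, and it vanishes on the orthogonal complement. For our levels $N\geq3$, except that $N=2$ for $k=8$.

Iterating (2.9) gives

$$\Omega_{B_i}=P_V\,g_i\,\tilde\tau\,\varepsilon_{i-1}g_{i-1}\,\tilde\tau\cdots\varepsilon_1g_1\,\tilde\tau\,g_0.\tag{4.4}$$

Here $P_V$ projects on $V$, and each $\varepsilon_l$ acts as the identity on $V$ and as a phase on $V_{k/2}$. Every factor has norm at most one.

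The weight one subspace of $\tilde V$ consists of the three currents. There $\tilde\tau$ is minus the projector on the unit vector $e_3$ along $J^3$. On the currents we therefore find

$$\Omega_{B_i}=(-1)^i\cos\vartheta_1\cdots\cos\vartheta_{i-1}\;|g_ie_3\rangle\langle g_0^{-1}e_3|.\tag{4.5}$$

This operator is nonzero, so an element of $\mathbb Z_k$ that fixes $B_i$ must fix $g_ie_3$. It also fixes $e_3$, which is not parallel to $g_ie_3$. Hence it is central, and the induction is complete.

### 4.3 $g$-functions and moduli

By (2.9), step $i$ multiplies the $g$-function by $\sqrt k/2$ if $B_{i-1}$ is invariant under $\zeta\in\mathbb Z_k$. Otherwise it multiplies it by $\sqrt k$.

For odd $k$ no step splits. For even $k$, a step without splitting produces a $\zeta$-invariant brane. A step with splitting produces two branes exchanged by $\eta$, and these are invariant under $\zeta=\eta^{k/2}$ exactly when $4\mid k$. So splitting occurs at every even step if $k\equiv2$ mod 4, and at every step after the first if $4\mid k$. This proves (a).

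By (4.5), the boundary state of $B_n$ determines the line spanned by $g_ne_3$. It therefore determines $g_n$ up to finitely many choices. Given $g_n$, the fusion rule determines $B_{n-1}$ up to the action of $\mathbb Z_k$. Repeating this, we reach $B_0$, which determines $g_0$. This proves the first claim in (b).

Now let $n\geq2$, and suppose that a one-parameter subgroup fixes $B_n$. Its left-moving part preserves the line through $g_ne_3$, so it has the form $g_nu(t)g_n^{-1}$. By (2.8), this shifts $t_{n-1}$ by $-t$. Its right-moving part commutes with all the defects, and on the Cardy state it can be traded for a left-moving rotation, so it changes only $g_0$. Since only finitely many parameter values give $B_n$, both parts are trivial. This completes (b).

### 4.4 The preserved chiral algebra

Suppose that (2.2) holds for $B_n$, and write $\Omega=\Omega_{B_n}$. The Ishibashi state $|0\rangle\!\rangle$ converts $(-1)^h\bar W'_{-m}$ into $W'_m$. The vacuum component of (2.2) therefore reads

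$$W_m\,\Omega=\Omega\,W'_m.$$

Applying this equation and its adjoint to the vacuum gives $W=\Omega W'$ and $W'^*=\Omega^\dagger W^*$. Here $*$ is the Hermitian conjugation of fields, which preserves norms. Since $\|\Omega\|\leq1$, we get $\|W\|=\|W'\|$.

Consequently, no factor in (4.4) can reduce the norm when $\Omega$ acts on $W'$. Define

$$y_1=\tilde\tau g_0W',\qquad y_{i+1}=\tilde\tau\varepsilon_ig_iy_i\quad(1\leq i\leq n-1).$$

Each $y_i$ is fixed by $R$, because it lies in the image of $\tilde\tau$. For $i\leq n-1$ the vector $g_iy_i$ is also fixed by $R$, because the next factor $\tilde\tau$ preserves its norm. Hence

$$Ry_i=y_i,\qquad\rho(-\vartheta_i)\,R\,\rho(\vartheta_i)\,y_i=y_i,\qquad1\leq i\leq n-1.\tag{4.6}$$

Suppose for the moment that $y_1$ is a singlet. The operator $\tilde\tau$ reverses $J_0^3$ and preserves the norm of $g_0W'\in V$, so $g_0W'$ has zero charge. It follows that

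$$y_1=\tau g_0W'\in K\otimes F,\qquad y_2=\tau y_1.\tag{4.7}$$

If $y_2$ is also a singlet, Theorem 1 gives $y_1\in\mathrm{Vir}$. All factors in (4.4) act trivially on $\mathrm{Vir}$, so $W=W'=y_1\in\mathrm{Vir}$. It remains to show that $y_1$ and $y_2$ are singlets.

**Levels $k\neq8$.** The two rotations in (4.6) have order $N\geq3$, and their axes make the angle $\vartheta_i$. In a cyclic or dihedral group, and in SO(2) and O(2), all rotations of order at least three share one axis. Admissibility rules out the three polyhedral groups. The only remaining closed subgroup is SO(3) itself. For $n\geq3$, both $y_1$ and $y_2$ are therefore singlets. This proves (c).

**Level $k=8$.** Now $R$ is a rotation by $\pi$, and the product of the two rotations in (4.6) is $\rho(\pm2\vartheta_i)$. The irrationality assumption gives $J^1_0y_i=0$ for $i=1,2,3$. Then $g_iy_i=u(t_i)y_i$, and

$$y_3=u(t_1-t_2)\,\Phi\,y_1,\qquad\Phi=\tilde\tau\varepsilon_2\tilde\tau\varepsilon_1.$$

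The operator $\Phi$ commutes with $K$ and $J^3(z)$. The $J_0^3$ eigenspaces of $V_0$ and $V_4$ are pairwise inequivalent irreducible modules for these fields. So $\Phi$ acts as a number $\Phi_{j,m}$ on the charge $m$ subspace of $V_j$.

Suppose that $y_1$ has a nonzero component of spin $s>0$ in $V_j$. In the spin $s$ representation, the kernel of $J^1_0$ is spanned by a single vector, which has nonzero components at $m=s$ and $m=s-2$. Since $\Phi$ preserves the norm of $y_1$, the numbers $\Phi_{j,s}$ and $\Phi_{j,s-2}$ are phases. The condition $J_0^1y_3=0$ then requires

$$e^{2i(t_1-t_2)}=\Phi_{j,s-2}/\Phi_{j,s}.$$

Outside a countable set of values of $t_1-t_2$, this fails for all $j$ and $s$. Hence $y_1$ is a singlet. By (4.7), $y_2$ is annihilated by $J^3_0$. It is also annihilated by $J_0^1$, so it is a singlet too. This proves (d). $\square$

### 4.5 Open string spectrum

The defects in (4.2) are bounded operators that commute with $L_0$ and $\bar L_0$. The closed string overlap of any two such states is therefore bounded by a constant times a finite sum of SU(2)$_k$ characters. The open string partition function is thus finite, and the spectrum is discrete. The same follows for elementary summands, whose open strings form a subspace.

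For $n=2$, the Cardy condition can be checked in closed form. Take $k$ odd, $J=0$ and $X=g_2Dg_1Dg_0$. By (2.8) and cyclicity of the trace, the self-overlap is

$$Z=\sum_jS_0^{\ j}\,\mathrm{Tr}_{V_j}\big(X^\dagger X\,\tilde q^{L_0-c/24}\big)=\sum_{a,b\in\mathbb Z_k}\sum_jS_0^{\ j}\,\mathrm{Tr}_{V_j}\big(g_1^{-1}\eta^ag_1\eta^b\,\tilde q^{L_0-c/24}\big).$$

The group element in the trace is conjugate to $u(2\pi\lambda_{ab})$, where $\lambda_{ab}\in[0,1]$ and

$$\cos\pi\lambda_{ab}=\cos\frac{2\pi a}k\cos\frac{2\pi b}k-\sin\frac{2\pi a}k\sin\frac{2\pi b}k\cos\vartheta_1.$$

The modular transformation of the characters gives

$$Z=\sum_{a,b\in\mathbb Z_k}\mathrm{Tr}_V\;q^{\,L_0+\lambda_{ab}J_0^3+k\lambda_{ab}^2/4-c/24}.\tag{4.8}$$

All multiplicities are nonnegative integers. The lowest weight in each term is $k\lambda_{ab}^2/4$, which vanishes only for $a=b=0$, so the vacuum appears once. The three currents and one field from each of the terms $(\pm2,0)$ and $(0,\pm2)$ supply seven fields of weight one, in agreement with the seven moduli.

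For $a,b\neq0$, the weights vary continuously with $\vartheta_1$ and are generically irrational. Since $D^\dagger D$ contains the identity defect, the spectrum (4.8) is part of the spectrum of every later $B_n$ in the same sequence.

## 5 Summary and future directions

For $k=3$ and every $k\geq5$, we have constructed elementary boundary states of the SU(2)$_k$ WZW model whose only chiral symmetry is the Virasoro algebra. They have finite $g$-functions and discrete spectra. At each of these levels, they form moduli spaces of arbitrarily large dimension.

The search in [6] could not have found them. Its ansatz imposes $(J_0^3+\bar J_0^3)\|B\rangle\!\rangle=0$, which Theorem 2(b) excludes for $n\geq2$. The new branes are also heavy. For $k=3,6,8$, the lightest states covered by parts (c) and (d) have $g\approx3.17$, $3.21$ and $2.97$, while the exotic solutions of [6] have $g\lesssim1.35$.

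The $n=2$ branes at even $k$, with $g=\frac k2\,g(0)$, are closer to the range of level truncation. They would be a natural target for a calculation without the U(1) ansatz. Equation (4.5) gives a simple test for them. The $3\times3$ matrix of Ellwood invariants built from $J^a\bar J^b$, normalized to be orthogonal for a Cardy brane, should have rank one and singular value $|\cos\vartheta_1|<1$. For a B-brane this singular value equals one.

Three questions remain open. First, we have not identified the two $k=8$ solutions of [6], which are U(1) invariant and lie outside the new families. Second, we have no closed formula for the full open string spectrum when $n\geq3$. Third, our argument does not cover $k=2$ and $k=4$. There $\chi$ has weight zero and one respectively, so $\chi_{(0)}$ annihilates $T_K$ and Lemma 2 fails.

## Appendix A. Proof of Lemma 1

We act on $v$ with $J^+$ and with its T-dual, and we give the boson a large constant background. The two currents are then forced together and fuse into $\chi$. Asymptotic expansions of nonlocal charges in terms of local ones are familiar from [16], although we need no result from there.

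Define

$$\mathcal J_\pm(z)\,v=\psi_1(z)\exp\Big(\pm\beta\sum_m\frac{x_mz^m}m\Big)\,v(x_m\mp\beta z^{-m}).$$

By (2.4), the conditions $J_0^+v=0$ and $J_0^+\tau v=0$ say that

$$\mathrm{Res}_{z=0}\,\mathcal J_\pm(z)\,v=0.\tag{A.1}$$

Let $\phi$ be a linear functional supported on one weight space of the module containing $\chi$. We apply $\phi$ to $\mathcal J_+(z)\mathcal J_-(w)v$ and set $x=(p,0,0,\dots)$ with $p>0$. By (2.5), the result is $z^{2/k}$ times the expansion for $|z|>|w|$ of

$$f_p(z,w)=(z-w)^{-4/k}\,e^{\beta p(z-w)}\,r_p(z,w),\tag{A.2}$$

where

$$r_p(z,w)=\phi\Big(\Psi(z,w)\,v\big(p\,\delta_{m,1}-\beta z^{-m}+\beta w^{-m}\big)\Big).$$

The function $r_p$ is a Laurent polynomial in $z$ and $w$. It is a polynomial of degree at most $d$ in $p$, and the coefficient of $p^d$ is $\phi(\Psi(z,w)\kappa)$.

Since $\Psi$ is symmetric, the opposite ordering $\mathcal J_-(w)\mathcal J_+(z)v$ gives $w^{2/k}$ times a branch of the same function, up to a constant phase. Equation (A.1) therefore implies

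$$\mathrm{Res}_{w=0}\,f_p=0\quad(z\neq0),\qquad\mathrm{Res}_{z=0}\,f_p=0\quad(w\neq0).\tag{A.3}$$

Let $C$ be the contour that comes from $-\infty$ along $\mathrm{Im}\,z=-2$, follows the right half of the circle $|z|=2$, and returns along $\mathrm{Im}\,z=2$. For $|w|=1$, we use the principal branch to define

$$\Theta_p(w)=\frac1{2\pi i}\int_Cf_p(z,w)\,dz.$$

For $z\in C$, the only singularity of $f_p$ in the disk $|w|\leq1$ is the pole at $w=0$. The first equation in (A.3) gives

$$\oint_{|w|=1}\Theta_p(w)\,dw=0.\tag{A.4}$$

By the second equation in (A.3), the contour $C$ can be moved across $z=0$. We deform it to a Hankel contour around one of the two rays $z=w-s\,e^{\pm i\pi/4}$, $s\geq0$. At least one of these rays stays at distance $1/\sqrt2$ or more from the origin, and we choose that one.

Now substitute $z=w+\xi/(\beta p)$ and use Hankel's formula $\frac1{2\pi i}\int e^\xi\xi^{-a}d\xi=1/\Gamma(a)$. As $p\to\infty$,

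$$\Theta_p(w)=\frac{(\beta p)^{4/k-1}\,p^d}{\Gamma(4/k)}\Big(\phi\big(\Psi(w,w)\kappa\big)+O(1/p)\Big).$$

The error is uniform for $|w|=1$, because $p^{-d}r_p$ and its $z$-derivative grow at most polynomially along the contour while $e^\xi$ decays exponentially.

Inserting this in (A.4) gives $\phi(\chi_{(0)}\kappa)=0$. Since $\phi$ is arbitrary, $\chi_{(0)}\kappa=0$. The same argument with $J^-$ gives $\chi^\dagger_{(0)}\kappa=0$. $\square$

## Appendix B. Proof of Lemma 2

We derive two sum rules and compare them with reflection positivity. The sum rules are variants of the generalized commutation relations of [12]. The kernels of $\chi_{(0)}$ and $\chi^\dagger_{(0)}$ are graded, so we may assume that $\kappa\neq0$ has a definite weight $h$. It need not be quasi-primary. We must show that $h=0$.

We quantize with respect to the reflection $z\to-\bar z$. For a parafermionic field $\varphi$, let $|\varphi\rangle$ be the state created by $\varphi(1)$, and let $\varphi^\theta(-1)$ be its mirror image. The product $\langle\varphi|\varphi'\rangle=\langle\varphi^\theta(-1)\varphi'(1)\rangle$ is positive definite. Translation and scale covariance give $\langle\kappa^\theta(-1)\kappa(w)\rangle\propto(1+w)^{-2h}$, so

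$$\langle\kappa|\partial\kappa\rangle=-h\,\langle\kappa|\kappa\rangle.\tag{B.1}$$

Consider the function

$$H(u,y)=(y-u)^{2\Delta}\,\big\langle\kappa^\theta(-1)\,\big[\chi^\dagger(u)\chi(y)+\chi(u)\chi^\dagger(y)\big]\,\kappa(1)\big\rangle.$$

The current $\chi$ is local with respect to $K$, and the prefactor removes the singularity of (2.6). So $H$ is a symmetric rational function with poles only at $u=\pm1$ and $y=\pm1$. It is finite at infinity in each variable, because $\chi$ is primary. By (2.6),

$$H(u,u)=2\langle\kappa|\kappa\rangle,\qquad\tfrac12\,\partial_y^2H\big|_{y=u}=\frac{4\Delta}{c_K}\,\langle\kappa^\theta(-1)T_K(u)\kappa(1)\rangle.\tag{B.2}$$

We evaluate

$$I_s=\mathrm{Res}_{u=-1}\,\mathrm{Res}_{y=1}\frac{H(u,y)}{(y-u)^s},\qquad s=1,3,$$

in two ways.

**Evaluation on the diagonal.** Expand $H$ in partial fractions:

$$H=\text{const}+f(u)+f(y)+\sum_{\sigma,\sigma'=\pm1}H_{\sigma\sigma'}(u,y).$$

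Here $H_{\sigma\sigma'}$ is a linear combination of the terms $(u-\sigma)^{-a}(y-\sigma')^{-b}$ with $a,b\geq1$.

The function $f$ has no residue at $1$. To see this, note that

$$\mathrm{Res}_{y=1}H=\sum_{m\geq0}\binom{2\Delta}{m}(1-u)^{2\Delta-m}\,\big\langle\kappa^\theta(-1)\,\chi^\dagger(u)\,(\chi_{(m)}\kappa)(1)\big\rangle+(\chi\leftrightarrow\chi^\dagger).$$

The $m=0$ terms vanish by assumption. The others tend to zero as $u\to\infty$, since the correlators are $O(|u|^{-2\Delta})$.

Only $H_{-+}$ contributes to $I_s$. We move the $y$ contour from $1$ to $u$, and then the $u$ contour from $-1$ to $1$. There is no contribution from infinity, so

$$I_s=\frac1{(s-1)!}\,\mathrm{Res}_{u=1}\,\partial_y^{s-1}H_{-+}\big|_{y=u}.$$

The right side is unchanged if we replace $H_{-+}$ by $H_{+-}$. Indeed, $H_{+-}(u,y)=H_{-+}(y,u)$, and $\partial_u^2-\partial_y^2=(\partial_u+\partial_y)(\partial_u-\partial_y)$ gives a total derivative on the diagonal. The remaining terms of $H$ give no residue at $u=1$. Hence

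$$2I_s=\frac1{(s-1)!}\,\mathrm{Res}_{u=1}\,\partial_y^{s-1}H\big|_{y=u}.$$

Using (B.1) and (B.2), we obtain the sum rules

$$I_1=0,\qquad I_3=-\frac{2\Delta}{c_K}\,h\,\langle\kappa|\kappa\rangle.\tag{B.3}$$

**Evaluation by positivity.** Put $u=-x$. The part of the correlator that is singular at both $x=1$ and $y=1$ is

$$\sum_{l,m\geq0}\frac{M_{lm}}{(x-1)^{l+1}(y-1)^{m+1}},\qquad M_{lm}=\langle\chi_{(l)}\kappa|\chi_{(m)}\kappa\rangle+\langle\chi^\dagger_{(l)}\kappa|\chi^\dagger_{(m)}\kappa\rangle.$$

The matrix $M$ has finitely many nonzero entries and is positive semidefinite. Its zeroth row and column vanish by assumption. With $\alpha=2\Delta-s$, we have

$$I_s=-\sum_{l,m\geq1}\frac{M_{lm}}{l!\,m!}\,\partial_x^l\partial_y^m(x+y)^\alpha\Big|_{x=y=1}.\tag{B.4}$$

For $\alpha<2$,

$$\partial_x\partial_y(x+y)^\alpha=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\int_0^\infty p^{1-\alpha}e^{-p(x+y)}\,dp.$$

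It follows that

$$I_s=\frac{\alpha(1-\alpha)}{\Gamma(2-\alpha)}\,\mathcal N_s,\qquad\mathcal N_s=\int_0^\infty p^{1-\alpha}e^{-2p}\sum_{l,m\geq1}M_{lm}\frac{(-p)^{l-1}}{l!}\frac{(-p)^{m-1}}{m!}\,dp.\tag{B.5}$$

We have $\mathcal N_s\geq0$, with equality only if $M=0$.

**Levels $k\geq8$.** Take $s=3$, so that $\alpha=1-8/k$ lies in $[0,1)$. Then (B.5) gives $I_3\geq0$, and (B.3) forces $h=0$.

**Levels $k=3,5,6,7$.** Take $s=1$, so that $\alpha=3-8/k$ lies in $(0,2)$ and differs from $1$. Then $I_1=0$ and (B.5) give $M=0$. Equation (B.4) now gives $I_3=0$, and (B.3) again forces $h=0$. $\square$
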